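\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sc}{\mathcal S_c(2)}
\newcommand{\Ec}{\mathcal E_c}
\newcommand{\Af}{\mathcal A}

\title[Rank-one limit sets via Koebe's theorem]{Rank-one limit sets in the constant-Jacobian shear group of $\C^2$ via Koebe's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
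Boc Thaler recently determined the conformal types of rank-one recurrent limit sets, with induced dynamics of infinite order, for maps in the constant-Jacobian shear group of $\C^2$. For a composition of polynomial or transcendental H\'enon maps, only the disk and annuli are possible. We give a short proof of his theorem in which Nevanlinna theory is replaced by one application of Koebe's one-quarter theorem. The argument makes no distinction between polynomial and transcendental factors, and it excludes $\C$, $\C^*$ and $\D^*$ simultaneously. His result on curves of periodic points follows as well.
\end{abstract}

\maketitle

\section{Introduction}

In one complex variable, a Fatou component on which the dynamics is an irrational rotation is a Siegel disk or a Herman ring, so it has no punctures; see \cite{Bergweiler}. In two variables a Fatou component may be attracted to a Riemann surface on which the map acts as a rotation, and one can ask whether this surface obeys the same restriction.

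It does for recurrent components of endomorphisms of $\mathbb P^2$ of degree at least two, by the work of Forn{\ae}ss and Sibony \cite{FS} and Ueda \cite{Ueda}. For polynomial H\'enon maps the corresponding result goes back to Bedford and Smillie \cite{BS}, see also \cite{FS}, and an example with an annulus was found by Krikorian \cite{Krikorian}.

For transcendental automorphisms the starting point is the classification of Arosio, Benini, Forn{\ae}ss and Peters \cite[\S4]{ABFP}. As in their paper, the Fatou set is defined by normality of the iterates as maps into $\mathbb P^2$. An invariant component $\Omega$ is \emph{recurrent} if some orbit in $\Omega$ accumulates at a point of $\Omega$. A \emph{limit map} is a locally uniform limit of a sequence $F^{n_k}|_\Omega$ with $n_k\to\infty$. We need the following part of their result.

\begin{theorem}[\cite{ABFP}]\label{thm:abfp}
Suppose that $F\in\Aut(\C^2)$ has constant Jacobian $\delta$ and an invariant recurrent Fatou component $\Omega$. All limit maps have the same image $\Sigma$, the \emph{limit set}, which is a closed invariant submanifold and a holomorphic retract of $\Omega$. Furthermore:
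\begin{enumerate}
\item $\Sigma$ has dimension two exactly when $|\delta|=1$.
\item If $\dim\Sigma=1$ and $F|_\Sigma$ has infinite order, then $\Sigma\simeq A$, where $A$ is $\D$, $\D^*$, $\C$, $\C^*$ or an annulus, and there is a biholomorphism $\Phi:A\times\C\to\Omega$ with
$$
 F\circ\Phi(t,w)=\Phi(\lambda t,\delta\lambda^{-1}w),\qquad |\lambda|=1.
$$
\end{enumerate}
\end{theorem}

Since the iterates form a normal family on $\Omega$ and all limit maps take values in $\C^2$, the iterates are uniformly bounded on each compact subset of $\Omega$.
\medskip

The constant-Jacobian shear group $\Sc$ of \cite[\S7]{AF} is generated by the affine group $\Af$ and the group $\Ec$ of maps
\begin{equation}\label{eq:elementary}
 E(z,w)=(az+g(w),bw+c),\qquad a,b\in\C^*,\quad c\in\C,\quad g\in\mathcal O(\C).
\end{equation}
By a \emph{H\'enon composition} we mean a map $H_m\circ\cdots\circ H_1$, $m\ge1$, where
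\begin{equation}\label{eq:henon}
 H_j(z,w)=(f_j(z)-\delta_jw,z),\qquad \delta_j\in\C^*,
\end{equation}
and the $f_j$ are entire and not affine. It is a standard fact, recalled with proof in Remark~\ref{rem:normal}, that each conjugacy class of $\Sc$ meets $\Af\cup\Ec$ or contains a H\'enon composition. The purpose of this note is to give a simpler proof of the following theorem.

\begin{theorem}[Boc Thaler \cite{BT}]\label{thm:main}
Suppose that $F\in\Sc$ has an invariant recurrent Fatou component $\Omega$ with a one-dimensional limit set $\Sigma$, on which $F$ has infinite order. Up to biholomorphism, $\Sigma$ is then $\C$, $\D$ or an annulus. In detail:
\begin{enumerate}
\item If the conjugacy class of $F$ in $\Sc$ meets $\Af\cup\Ec$, then $\Omega=\C^2$ and $\Sigma\simeq\C$.
\item If this class contains a H\'enon composition, then $\Sigma$ is a disk or an annulus.
\end{enumerate}
\end{theorem}

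The proof of (2) in \cite{BT} uses the maximum modulus when all factors are polynomial, and Nevanlinna theory otherwise. The second case relies on Clunie's theorem on the characteristic of a composition, and on an annular version of it, which is derived from the great Picard theorem and Korhonen's first main theorem. Maximal growth is then propagated through the quadratic factors until it reaches a transcendental one, and poles are ruled out separately.

We show that the maximum modulus suffices in all cases. Apart from Theorem~\ref{thm:abfp}, the deepest results used in our proof of (2) are the Riemann mapping theorem and Koebe's one-quarter theorem. Two steps are taken from \cite{BT}: the cyclic equations of Section~2, and the use of the maximum principle to show that a filled-in puncture belongs to $\Omega$. Our contribution is the proof of the removable singularity statement that connects them, Proposition~\ref{prop:removable}. That statement also gives the second theorem of \cite{BT}.

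\begin{theorem}[Boc Thaler \cite{BT}]\label{thm:fix}
Let $F$ be a H\'enon composition and $k\ge1$. A connected Riemann surface that admits a non-constant proper holomorphic map to $\Fix(F^k)$ is hyperbolic and has no puncture ends.
\end{theorem}

{\it Organization of the paper:} Section~2 derives the basic inequality and explains why it settles the polynomial case. Section~3 contains the consequence of Koebe's theorem needed in general. Theorems~\ref{thm:main} and~\ref{thm:fix} are proved in Sections~4 and~5.

\section{The cyclic equations and the polynomial case}

Let $H=H_m\circ\cdots\circ H_1$ be a H\'enon composition, and let $\gamma:\D^*\to\C^2$ be a holomorphic map such that
\begin{equation}\label{eq:rotation}
 H\circ\gamma(t)=\gamma(\lambda t),\qquad |\lambda|=1.
\end{equation}
We want to extend $\gamma$ across the origin. We follow \cite[\S2]{BT}, but work in the coordinate $t=e^{-s}$. Define $2\pi i$-periodic holomorphic functions $x_0,\ldots,x_{m+1}$ on $\{\re s>0\}$ by
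\begin{equation}\label{eq:cyclic}
 (x_1(s),x_0(s))=\gamma(e^{-s}),\qquad
 x_{j+1}=f_j\circ x_j-\delta_jx_{j-1}\quad(1\le j\le m).
\end{equation}
Then $H_j(x_j,x_{j-1})=(x_{j+1},x_j)$. Writing $\lambda=e^{-i\theta}$, we see that \eqref{eq:rotation} becomes
$$
 x_{m+1}(s)=x_1(s+i\theta),\qquad x_m(s)=x_0(s+i\theta).
$$
Hence the continuous function
$$
 M(\tau):=\max_{1\le j\le m}\ \max_{\re s=\tau}|x_j(s)|,\qquad \tau>0,
$$
also bounds $|x_0|$ and $|x_{m+1}|$ on the line $\re s=\tau$. With $C:=1+\max_j|\delta_j|$, the equations \eqref{eq:cyclic} give
\begin{equation}\label{eq:basic}
 |f_j(x_j(s))|\le C\,M(\re s),\qquad 1\le j\le m.
\end{equation}

Evaluating \eqref{eq:basic} where the maximum $r=M(\tau)$ is attained, we find an index $k$ such that $|f_k|\le Cr$ at one point of the circle $|z|=r$. For polynomials of degree at least two this bounds $r$, and so $\gamma$ extends. This is the argument of \cite[Lemma~2.1]{BT}; a similar one appears in \cite[Proposition~3.2]{ABFP}.

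A transcendental function can be small at some point of every circle. However, no non-affine entire function is $O(r)$ on the whole disk $|z|<r$. We shall obtain a bound on the whole disk by choosing $\tau$ suitably.

\section{Koebe's one-quarter theorem}

Write $D(z,r)$ for the open disk with center $z$ and radius $r$. Koebe's theorem \cite[Chapter~2]{Duren} states that the image of an injective holomorphic function $\phi:\D\to\C$ contains $D(\phi(0),|\phi'(0)|/4)$. The next lemma is an infinitesimal form of the classical lower bounds of P\'olya \cite{Polya} and Clunie \cite{Clunie} for the maximum modulus of a composition.

\begin{lemma}\label{lem:koebe}
Let $f$ be a non-constant entire function, and let $x$ be holomorphic on $D(s_0,d)$ with $|f\circ x|<R$. Then $|f|<R$ on $D\bigl(x(s_0),\,d|x'(s_0)|/4\bigr)$.
\end{lemma}

\begin{proof}
Let $U$ be the component of $\{|f|<R\}$ containing the image of $x$. It is simply connected by the maximum principle, and $U\ne\C$ by Liouville's theorem. Let $\phi:\D\to U$ be a Riemann map with $\phi(0)=x(s_0)$. The Schwarz lemma for $\phi^{-1}\circ x$ gives $d|x'(s_0)|\le|\phi'(0)|$. By Koebe's theorem, $U$ contains the stated disk.
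\end{proof}

\section{Exclusion of $\C$, $\C^*$ and $\D^*$}

We select the line $\re s=\tau$ by maximizing $M$ against a weight. This device is familiar from proofs of Bloch's theorem and of Zalcman's lemma \cite{Zalcman}. Here it takes the place of the choice of a non-exceptional radius in Wiman--Valiron theory \cite{Macintyre}, a theory that was applied to transcendental H\'enon maps in \cite{ABFP2}.

\begin{proposition}\label{prop:removable}
Let $H$ be a H\'enon composition. Every holomorphic map $\gamma:\D^*\to\C^2$ satisfying \eqref{eq:rotation} extends holomorphically to $\D$.
\end{proposition}

\begin{proof}
We keep the notation of Section~2 and put $K:=3^{16}C$. Each $f_j$ has a nonzero Taylor coefficient of order at least two. By Cauchy's estimates we can therefore choose $B>\max_{[1,2]}M$ so that
\begin{equation}\label{eq:nonaffine}
 \sup_{|z|<r}|f_j(z)|>Kr\qquad\text{for all } r>B \text{ and } 1\le j\le m.
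\end{equation}
Fix $L>2$, let
$$
 W(\tau):=\left(\frac{L-\tau}{L\tau}\right)^{16},\qquad 1\le\tau\le L,
$$
and let $\sigma\in[1,L)$ be a point where $WM$ attains its maximum over $[1,L]$. We claim that $r:=M(\sigma)$ is at most $B$.

Suppose that $r>B$. Then $2<\sigma<L$. Choose $k\in\{1,\ldots,m\}$ and $s_0$ with $\re s_0=\sigma$ and $|x_k(s_0)|=r$, and set
$$
 d:=\frac{\sigma(L-\sigma)}{2L}<\frac12\min\{\sigma,L-\sigma\}.
$$
If $|\tau-\sigma|<d$, then $1<\tau<3\sigma/2$ and $L-\tau>(L-\sigma)/2$. Thus $W(\tau)>3^{-16}W(\sigma)$, and maximality gives $M(\tau)<3^{16}r$. By \eqref{eq:basic},
\begin{equation}\label{eq:upper}
 |f_k\circ x_k|<Kr\qquad\text{on } D(s_0,d).
\end{equation}
Maximality also shows that $W(\sigma+u)\,|x_k(s_0+u)|$, as a function of the real variable $u$, has a local maximum at $u=0$. Its logarithmic derivative vanishes there, so
\begin{equation}\label{eq:derivative}
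 \frac{|x_k'(s_0)|}{r}\ \ge\ \re\frac{x_k'(s_0)}{x_k(s_0)}
 =-\frac{W'(\sigma)}{W(\sigma)}
 =\frac{16}{\sigma}+\frac{16}{L-\sigma}=\frac8d.
\end{equation}
By \eqref{eq:upper}, \eqref{eq:derivative} and Lemma~\ref{lem:koebe}, we have $|f_k|<Kr$ on $D(x_k(s_0),2r)$. This disk contains $D(0,r)$, which contradicts \eqref{eq:nonaffine} and proves the claim.

Since $W\le1$, the claim gives $W(\tau)M(\tau)\le B$ on $[1,L]$. The constant $B$ does not depend on $L$. Letting $L\to\infty$, we obtain $M(\tau)\le B\tau^{16}$ for all $\tau\ge1$, and hence
$$
 \|\gamma(t)\|=O\bigl(\log^{16}(1/|t|)\bigr)\qquad (t\to0).
$$
In particular $t\gamma(t)\to0$, so the singularity is removable.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{thm:main}]
Let $A$, $\Phi$ and $\lambda$ be as in Theorem~\ref{thm:abfp}, and suppose that $A$ is $\D^*$, $\C^*$ or $\C$. For $t\in\D^*$ put $\gamma(t)=\Phi(t,0)$ in the first two cases, and $\gamma(t)=\Phi(1/t,0)$ in the third. Then $F\circ\gamma(t)=\gamma(\lambda^{\pm1}t)$. Since $\Phi$ is a homeomorphism, $\gamma(t)$ has no limit in $\Omega$ as $t\to0$.

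Choose $\Psi\in\Sc$ such that $\Psi\circ F\circ\Psi^{-1}$ is a H\'enon composition. By Proposition~\ref{prop:removable}, the map $\Psi\circ\gamma$ extends holomorphically to $\D$, and hence so does $\gamma$. Let $p=\gamma(0)$. As in \cite[\S2]{BT}, take $\varepsilon>0$ so small that the compact set
$$
 Q=\{\gamma(t)+v:\ |t|=1/2,\ \|v\|\le\varepsilon\}
$$
lies in $\Omega$. The iterates are uniformly bounded on $Q$. By the maximum principle for the maps $t\mapsto F^n(\gamma(t)+v)$, the same bound holds on the open ball of radius $\varepsilon$ about $p$. This ball therefore lies in the Fatou set, and as it meets $\Omega$, it lies in $\Omega$. Thus $\gamma(t)\to p\in\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem~\ref{thm:main}]
An affine map can be made triangular by a linear conjugation, so $F$ is conjugate in $\Sc$ to a map $E$ of the form \eqref{eq:elementary}. The iterates of $E$ are locally bounded on the open set corresponding to $\Omega$. Since $DE^n$ has diagonal entries $a^n$ and $b^n$, Cauchy's estimates give $|a|,|b|\le1$. Moreover $|ab|=|\delta|\ne1$ by Theorem~\ref{thm:abfp}, so $\kappa:=\min\{|a|,|b|\}<1$.

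Fix one bounded orbit $(z_n^*,w_n^*)$ of $E$, and let $(z_n,w_n)$ be any orbit starting in a given ball. As $w_n-w_n^*=b^n(w_0-w_0^*)$, the points $w_n$ and $w_n^*$ stay in a fixed disk, on which $g$ is Lipschitz. Hence
$$
 |z_{n+1}-z_{n+1}^*|\le|a|\,|z_n-z_n^*|+C'|b|^n,
$$
with the same constant $C'$ for all orbits starting in the ball. It follows that
$$
 |z_n-z_n^*|\le|z_0-z_0^*|+C'\sum_{j=0}^{n-1}|a|^{n-1-j}|b|^j
 \le|z_0-z_0^*|+\frac{C'}{1-\kappa}.
$$
So the iterates of $E$, and those of $F$, are locally bounded on $\C^2$, which means that $\Omega=\C^2$. Being a holomorphic retract of $\C^2$, the Riemann surface $\Sigma$ is simply connected and non-compact, and by Liouville's theorem it is not a disk. Therefore $\Sigma\simeq\C$.
\end{proof}

As in \cite{BT}, the proof of (1) does not use the order of $F|_\Sigma$. The first assertion of Theorem~\ref{thm:main} follows from (1), (2) and the next remark.

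\begin{remark}\label{rem:normal}
Cases (1) and (2) cover $\Sc$, by the reduction of Friedland and Milnor \cite{FM}, which we recall. Let $\mathcal T=\Af\cap\Ec$ and $J(z,w)=(w,z)$, so that $\Af\setminus\mathcal T=\mathcal TJ\mathcal T$. Take a shortest word in $\Af\cup\Ec$ that represents a conjugate of $F$. If it has more than one letter, then its letters alternate cyclically between $\Ec\setminus\mathcal T$ and $\Af\setminus\mathcal T$. Hence $F$ is conjugate to a product $E_mJ\cdots E_1J$ with $E_j\in\Ec\setminus\mathcal T$. In the notation of \eqref{eq:elementary} we have $E_jJ=T_jG_j$, where $T_j(z,w)=(z,b_jw+c_j)$ and $G_j(z,w)=(g_j(z)+a_jw,z)$. Conjugation by $T_m$ turns the product into $(G_mT_{m-1})\cdots(G_2T_1)(G_1T_m)$, and each bracket has the form \eqref{eq:henon}.
\end{remark}

\section{Proof of Theorem~\ref{thm:fix}}

Let $\varphi:S\to\Fix(F^k)$ be non-constant, proper and holomorphic. Then $S$ is not compact. If it is not hyperbolic, it is $\C$ or $\C^*$, and so has a puncture end. It is therefore enough to exclude a conformal embedding $\pi:\D^*\to S$ such that $\pi(t)$ leaves every compact set as $t\to0$.

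Given such an embedding, apply Proposition~\ref{prop:removable} to $\gamma=\varphi\circ\pi$, with $H=F^k$ and $\lambda=1$. As $t\to0$, the point $\varphi(\pi(t))$ converges in the closed set $\Fix(F^k)$. This contradicts the properness of $\varphi$. \qed

\end{document}
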